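\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Ent{\mathbb{H}}
\newcommand\SD{{\operatorname{SD}}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Doubly logarithmically many slopes]{The arithmetic Kakeya inequality with doubly logarithmically many slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The arithmetic Kakeya conjecture predicts that the sum-difference inequality holds with exponent $1+\eps$ for some finite set of slopes depending only on $\eps$. We prove the inequality with exponent $1+\eps$ for all sets of at most $N$ points, using only the first $O(\eps^{-1}\log\log N)$ of the slopes $2^{2^i}$. The estimate is uniform in the output slope, and in this form it is optimal: for $2\le k\le\sqrt{\log N}$, the best exponent attainable with $k$ slopes exceeds $1$ by an amount comparable to $\min(1,k^{-1}\log\log N)$, and it is $2-o(1)$ when $k=o(\log\log N)$. The slopes can also be taken to have polynomial height. The main tool is a packing estimate for the entropy lost under projections whose slopes have lacunary valuations. The conjecture itself, in which no dependence on $N$ is allowed, remains open.
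\end{abstract}

\maketitle

\section{Introduction}

\subsection{The arithmetic Kakeya conjecture}

To each \emph{slope} $r\in\Q\cup\{\infty\}$ we attach a projection $\pi_r\colon\Q^2\to\Q$, namely
$$\pi_r(x,y)\coloneqq x+ry\quad(r\in\Q),\qquad \pi_\infty(x,y)\coloneqq y.$$
The same notation will be used over other fields. For a finite set $R$ of at least two slopes and an output slope $s$, the \emph{sum-difference exponent} $\SD(R;s)$ is the least $\alpha$ such that
\begin{equation}\label{sd}
|\pi_s(E)|\le\Big(\max_{r\in R}|\pi_r(E)|\Big)^{\alpha}
\end{equation}
for every finite non-empty $E\subset\Q^2$. A point is determined by any two of its projections, so $\alpha=2$ is always admissible. Bourgain \cite{bourgain} obtained the first smaller exponent and applied it to the dimension of Kakeya sets. The \emph{arithmetic Kakeya conjecture} of Katz and Tao states that $\inf_R\SD(R;-1)=1$, the infimum being over sets $R$ not containing $-1$; see \cite{green} for several equivalent forms. The best published bound for this infimum is $1.67513\dots$, from \cite{kt2}, which built on \cite{kt1}.

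Recent work has concentrated on a fixed number of slopes. Tao \cite{tao} showed that $\SD(R;s)$ then tends to $2$ as the rational complexity of $s$ relative to $R$ grows, and Li \cite{li} determined the order of the rate. New bounds for three slopes appear in \cite{farnamfar}, \cite{shin}.

\subsection{Slowly growing sets of slopes}

In this paper we ask for the conjectured exponent $1+\eps$, and allow the number of slopes to grow, as slowly as possible, with the size of $E$.

\begin{definition}[Exponent at size $N$]
Let $N\ge3$ and $|R|\ge2$. We write $\SD_N(R)$ for the least $\alpha$ such that \eqref{sd} holds for \emph{every} slope $s$ and every non-empty $E\subset\Q^2$ with $|E|\le N$.
\end{definition}

Some $\pi_s$ is injective on $E$, so in this definition the left-hand side of \eqref{sd} may be replaced by $|E|$. We always have $1\le\SD_N(R)\le2$.

The Szemer\'edi--Trotter theorem \cite{st} shows that among any $k$ projections, $2\le k\le|E|$, there is one of size $\gg(k|E|)^{1/2}$. To reach an exponent close to $1$ in this way, $k$ must be a power of $N$. The closest earlier result that we know for specially chosen slopes is due to Matou\v{s}ek, P\v{r}\'iv\v{e}tiv\'y and \v{S}kovro\v{n} \cite{mps}: a planar set of $N$ points is determined by its projections, counted with multiplicity, in $O(\log N\log\log N)$ generic directions. Related questions for random linear codes are studied in \cite{hs}. Our main result is that the sum-difference exponent falls from $2$ to $1$ at an exponentially smaller number of slopes, and that it does so along one explicit sequence of integers.

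\begin{theorem}\label{main}
There are absolute constants $c,C>0$ for which the following holds.
\begin{itemize}
\item[(i)] (Upper bound) Let $R_k\coloneqq\{2^{2^i}:1\le i\le k\}$. For all $k\ge2$ and $N\ge3$,
$$\SD_N(R_k)\le1+C\,\frac{\log\log N}{k}.$$
\item[(ii)] (Lower bound) If $N$ is sufficiently large and $2\le k\le\sqrt{\log N}$, then every set $R$ of $k$ slopes satisfies
$$\SD_N(R)\ge1+c\min\Big(1,\frac{\log\log N}{k}\Big).$$
Moreover, for each $\eps>0$ there is $c_\eps>0$ such that $\SD_N(R)\ge2-\eps$ whenever $2\le|R|\le c_\eps\log\log N$.
\end{itemize}
\end{theorem}

For instance, if $k\ge C\eps^{-1}\log\log N$, then a set of rationals containing a translate of $d\cdot R_k$ for $N$ different values of $d$ has at least $N^{1-\eps}$ elements.

Theorem \ref{main} falls short of the conjecture, and gives no new bound on $\inf_R\SD(R;-1)$. Our slopes are also too large for Bourgain's application to Kakeya sets. Part (ii) explains where the method stops: an argument that reaches the exponent $1+\eps$ with $o(\log\log N)$ slopes must use some property of the output slope.

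Part (i) comes from an estimate that holds over any field $F$ with a valuation $v\colon F\to\R\cup\{\infty\}$. Call non-zero elements $r_1,\dots,r_k$ of $F$ \emph{lacunary} if $v(r_1)>0$ and $v(r_{i+1})\ge2v(r_i)$ for all $i<k$.

\begin{theorem}[Packing estimate]\label{packing}
Let $r_1,\dots,r_k\in F$ be lacunary, and let $N\ge3$. If $(X,Y)$ is uniformly distributed on a set $E\subset F^2$ with $|E|\le N$, then
\begin{equation}\label{pack-1}
\sum_{i=1}^k\log\frac{|E|}{|\pi_{r_i}(E)|}\le\sum_{i=1}^k\Ent[X,Y|\pi_{r_i}(X,Y)]\ll\log|E|\,\log\log N .
\end{equation}
If $(X,Y)$ is any $F^2$-valued random variable which takes each of its values with probability at least $1/N$, then
\begin{equation}\label{pack-2}
\sum_{i=1}^k\Ent[X,Y|\pi_{r_i}(X,Y)]\ll\Ent[X,Y]\,(\log\log N+\log k).
\end{equation}
\end{theorem}

The right-hand side of \eqref{pack-1} does not depend on $k$, and it has the correct order.

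\begin{example}
Take $E=\{0,\dots,2^n-1\}^2$ and $r_i=2^{2^i}$, with the $2$-adic valuation. If $2^i\le n/2$, then $|\pi_{r_i}(E)|\le2|E|^{3/4}$. For large $n$ there are $\gg\log\log|E|$ such indices $i$, and each contributes $\gg\log|E|$ to \eqref{pack-1}.
\end{example}

Other choices of valuation give further consequences.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] Every infinite set of rational slopes contains a sequence $r_1,r_2,\dots$ such that Theorem \ref{main}(i) holds with $\{r_1,\dots,r_k\}$ in place of $R_k$.
\item[(ii)] For $k\ge2$, a set of $n\ge3$ points in the Euclidean plane spans at most $n^{1+O(k^{-1}\log\log n)}$ regular $2^k$-gons.
\item[(iii)] Let $F$ be any field, and let $E\subset F^2$ have $N\ge3$ points. The slopes $r\in F$ with $|\pi_r(E)|\le N^{1-\eps}$ generate a field of transcendence degree $O(\eps^{-1}\log\log N)$ over the prime field.
\end{itemize}
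\end{corollary}

One can also ask how large the slopes have to be. If every slope in $R$ has numerator and denominator at most $N^\theta$ in magnitude, then the square $\{1,\dots,\lfloor\sqrt N\rfloor\}^2$ shows that $\SD_N(R)\ge2/(1+2\theta)-o(1)$. Thus, in the language of \cite{tao}, an exponent near $1$ requires slopes of rational complexity $\gg\log N$ relative to $\{0,1,\infty\}$. Our last result attains this bound and the one in Theorem \ref{main}(ii) simultaneously, up to constants depending on $\eps$.

\begin{theorem}[Polynomial height]\label{height}
For each $\eps>0$ there is $C_\eps$ with the following property. For every $N\ge3$ there is a set $R$ of at most $C_\eps\log\log N$ positive integer powers of two, each at most $N^{C_\eps}$, such that $\SD_N(R)\le1+\eps$.
\end{theorem}

The idea behind the upper bounds is as follows. Once $X+2^wY$ is known, the binary digit of $X$ in position $a$ carries the same new information as the digit of $Y$ in position $a-w$. So entropy can be lost only where the positions that carry information overlap their own translate by $w$. If there were only $O(\log N)$ such positions, a large overlap could occur for only $O(\log\log N)$ lacunary values of $w$. The difficulty is that the positions vary from point to point, and that there may be many more than $\log N$ of them, each carrying very little information. We therefore work with one point at a time, and describe it within its fiber by an explicit code.

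Expanding the entropy of a projection scale by scale is standard in fractal geometry; see for instance \cite{hochman}. The preferred classes of Section \ref{val-sec} are the heavy edges of the decomposition of Sleator and Tarjan \cite{sleator}. The lower bounds use grids of polynomial values, which go back to Elekes and Erd\H{o}s \cite{ee}, together with the pigeonhole argument of \cite[Section 4]{tao}.

\subsection{Notation}

We write $A\ll B$, $B\gg A$ or $A=O(B)$ if $|A|\le CB$ for an absolute constant $C$, and indicate by a subscript any parameter on which $C$ may depend. Logarithms are natural. Random variables take finitely many values, $\Ent[Z]$ is Shannon entropy, and $\Ent[Z|W]$ is conditional entropy. We use Gibbs' inequality in the following form: if $q$ is a positive function on the range of $Z$ whose values sum to at most $1$, then
\begin{equation}\label{gibbs}
\Ent[Z]\le\E\log\frac1{q(Z)}.
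\end{equation}

A \emph{valuation} on $F$ is a map $v\colon F\to\R\cup\{\infty\}$ which is infinite exactly at $0$ and satisfies $v(xy)=v(x)+v(y)$ and $v(x+y)\ge\min(v(x),v(y))$. Every valuation extends to a valuation on any larger field; see \cite[Chapters 2 and 3]{ep}. This fact is needed only for Corollary \ref{cor}.

\section{Entropy along a valuation}\label{val-sec}

Fix a valued field $(F,v)$, a number $N\ge3$, and an $F^2$-valued random variable $Z=(X,Y)$ which takes each of its values with probability at least $1/N$. Let $E$ be its range, let $P_0,P_1$ be the laws of $X,Y$, and let $\Omega\supset E$ be the product of the ranges of $X$ and $Y$. Points of $\Omega$ are written $z=(z_0,z_1)$.

For $x\in F$ and a \emph{level} $a\in\R$, put
$$B_a(x)\coloneqq\{x':v(x'-x)\ge a\},\qquad B_a^+(x)\coloneqq\{x':v(x'-x)>a\}.$$
The balls $B_a(x)$ of a given level partition $F$, and each of them is in turn partitioned into classes of the form $B_a^+(x')$. For $z\in\Omega$ and $j\in\{0,1\}$, define a finitely supported measure on $\R$ by
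$$\mu_{j,z}(\{a\})\coloneqq\log\frac{P_j(B_a(z_j))}{P_j(B_a^+(z_j))}.$$
This records the levels at which information about $z_j$ is revealed. By telescoping,
\begin{equation}\label{tele}
\mu_{j,z}([a,b))=\log\frac{P_j(B_a(z_j))}{P_j(B_b(z_j))}.
\end{equation}
Put $\mu_z\coloneqq\mu_{0,z}+\mu_{1,z}$ and
$$\iota(z)\coloneqq\mu_z(\R)=\log\frac1{P_0(z_0)P_1(z_1)}.$$
Then
\begin{equation}\label{iota}
\iota(z)\le2\log N\quad\text{for all }z\in\Omega,\qquad\E\,\iota(Z)=\Ent[X]+\Ent[Y]\le2\Ent[Z].
\end{equation}

For each $j$, each level $a$, and each ball of level $a$ with positive $P_j$-measure, select one of its classes of largest $P_j$-measure and call it \emph{preferred}. We say that $z\in\Omega$ has a \emph{$j$-turn} at $a$ if $B_a^+(z_j)$ is not the preferred class of $B_a(z_j)$. Let $T(z)$ be the set of levels at which $z$ has a turn of either kind.

\begin{lemma}[Properties of turns]\label{turns}
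Let $z,z'\in\Omega$ and $a\in\R$.
\begin{itemize}
\item[(i)] If $z$ has a $j$-turn at $a$, then $\mu_{j,z}(\{a\})\ge\log2$. In particular $|T(z)|\le\iota(z)/\log2$.
\item[(ii)] If $z_j\ne z'_j$, then at least one of $z,z'$ has a $j$-turn at $v(z_j-z_j')$.
\item[(iii)] There is a unique point $z^a\in\Omega\cap(B_a(z_0)\times B_a(z_1))$ with no turns in $[a,\infty)$. If $a\le b$ and $z$ has no turns in $[a,b)$, then $z^a=z^b$.
\item[(iv)] If $a\in T(z)$, then $\mu_{z^a}(\{a\})\ge\exp(-\mu_z(\{a\}))$.
\end{itemize}
\end{lemma}

\begin{proof}
A class which is not preferred has at most half the measure of its ball, which gives (i). At level $v(z_j-z_j')$ the elements $z_j,z'_j$ lie in different classes of one ball, which gives (ii).

Uniqueness in (iii) follows from (ii). For existence, treat each coordinate $j$ separately, starting with the points of $B_a(z_j)$ of positive $P_j$-measure. While more than one point remains, let $c$ be the least valuation of a difference of two remaining points, and keep only those in the preferred class of their common ball of level $c$. The last remaining point has no turn at these levels $c$. At every other level in $[a,\infty)$ its ball has only one class of positive measure, so it has no turn there either. For the second assertion, $z^b$ has the same balls and classes as $z$ at all levels below $b$, so it has the properties that define $z^a$.

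For (iv), suppose that $z$ has a $j$-turn at $a$. Its class has relative measure $p=\exp(-\mu_{j,z}(\{a\}))$ in $B_a(z_j)$, so the preferred class has relative measure at most $1-p$. Hence
$$\mu_{z^a}(\{a\})\ge-\log(1-p)\ge p\ge\exp(-\mu_z(\{a\})).\qedhere$$
\end{proof}

\section{A reduction to a counting problem}

Fix a non-zero slope $r\in F$, put $w\coloneqq v(r)$, and fix a step length $\ell>0$. We describe a point $z\in E$, given $\pi_r(z)$, by revealing $\ell$ levels at a time. From now on the letter $s$ denotes an element of $\ell\Z$, which we call a \emph{step}. Define
$$\sigma_s(z)\coloneqq(B_s(z_0),B_{s-w}(z_1)),$$
and for $j\in\{0,1\}$ put
$$I_j\coloneqq[s-jw,s-jw+\ell),\qquad\alpha_j\coloneqq\mu_{j,z}(I_j).$$
Note that $\sum_s(\alpha_0+\alpha_1)=\iota(z)$.

The \emph{options} for $z$ at step $s$ are the values of $\sigma_{s+\ell}(z')$, where $z'$ ranges over the points of $E$ with $\pi_r(z')=\pi_r(z)$ and $\sigma_s(z')=\sigma_s(z)$. An option $o=\sigma_{s+\ell}(z')$ determines the two numbers $p_j(o)\coloneqq\exp(-\mu_{j,z'}(I_j))$. It also determines whether $z'$ has a $j$-turn in $I_j$, in which case we say that $o$ \emph{turns in coordinate $j$}. Call $o$ \emph{double} if it turns in both coordinates.

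\begin{lemma}\label{options}
For each $j$ we have $\sum_op_j(o)\le1$. At most two options are not double. If there are two, then one of them turns only in coordinate $0$, and the other only in coordinate $1$.
\end{lemma}

\begin{proof}
Let $z',z''$ give distinct options. As $\pi_r(z')=\pi_r(z'')$, we have
$$v(z'_0-z''_0)=v(z'_1-z''_1)+w.$$
Since $\sigma_s$ agrees on the two points and $\sigma_{s+\ell}$ does not, it follows that $v(z'_j-z''_j)\in I_j$ for both values of $j$. Distinct options therefore have disjoint $j$-th balls, and the first claim follows from \eqref{tele}. By Lemma \ref{turns}(ii), in each coordinate at least one of any two distinct options turns. This gives the other claims.
\end{proof}

We call the step $s$ \emph{double} for $z$ if the option $\sigma_{s+\ell}(z)$ is double. We call it \emph{free} if this is the only option that is not double, and \emph{contested} if it is one of two such options. For a contested step, $j(z)$ denotes the coordinate in which $\sigma_{s+\ell}(z)$ turns. A \emph{guess} is a rule assigning to each contested step two numbers $\gamma_0,\gamma_1\ge0$ with $\gamma_0+\gamma_1\le1$, which depend only on $s$, $\pi_r(z)$ and $\sigma_s(z)$.

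\begin{proposition}[Coding within a fiber]\label{code}
Fix a guess and a number $0<\eta\le1/4$. For $z\in E$ put
\begin{align*}
\Lambda(z)\coloneqq{}&\sum_{s\text{ double}}\Big(\min(\alpha_0,\alpha_1)+\log\frac2\eta\Big)\\
&+\sum_{s\text{ contested}}\min\Big(\log\frac1{\gamma_{j(z)}},\log\frac2\eta\Big).
\end{align*}
Let $\chi(z)$ equal $1$ if another point of $E$ has the same image as $z$ under $\pi_r$, and $0$ otherwise. Then
$$\Ent[Z|\pi_r(Z)]\le6\eta\,\E[\chi(Z)\iota(Z)]+\E\,\Lambda(Z).$$
\end{proposition}

\begin{proof}
We assign positive weights $q(o)$, of total at most $1$, to the options at each step. A double option receives
$$q(o)\coloneqq\frac\eta2(p_0(o)+p_1(o)).$$
By Lemma \ref{options} these weights sum to at most $\eta$. If exactly one option $o$ is not double, it receives
\begin{align*}
q(o)\coloneqq(p_0(o)p_1(o))^\eta&\le1-\eta(1-p_0(o)p_1(o))\\
&\le1-\frac\eta2(2-p_0(o)-p_1(o)).
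\end{align*}
In this case the double options have total weight at most $\frac\eta2(2-p_0(o)-p_1(o))$, so the sum is at most $1$. If two options are not double, the one that turns in coordinate $j$ receives
$$q(o)\coloneqq(1-2\eta)\gamma_j+\frac\eta2,$$
and the sum is at most $(1-2\eta)+\eta+\eta=1$.

Let $c_s(z)\coloneqq-\log q(\sigma_{s+\ell}(z))\ge0$. For a free step, $c_s(z)=\eta(\alpha_0+\alpha_1)$. For a double step, $c_s(z)\le\min(\alpha_0,\alpha_1)+\log\frac2\eta$. For a contested step, since $-\log(1-2\eta)\le4\eta$, we have
$$c_s(z)\le4\eta+\min\Big(\log\frac1{\gamma_{j(z)}},\log\frac2\eta\Big),$$
and here $4\eta\le6\eta(\alpha_0+\alpha_1)$ by Lemma \ref{turns}(i). Thus $\sum_sc_s(z)\le6\eta\,\iota(z)+\Lambda(z)$.

Choose steps $s_-<s_+$ such that $\sigma_{s_-}$ is constant on $E$ and $\sigma_{s_+}$ is injective on $E$. The weights at step $s$ depend only on $\pi_r(z)$ and $\sigma_s(z)$. Summing over one step at a time, beginning with the last, we see that the function
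$$z\mapsto\exp\Big(-\sum_{s_-\le s<s_+}c_s(z)\Big)$$
has sum at most $1$ on each fiber of $\pi_r$ in $E$. Apply \eqref{gibbs} on each fiber with more than one point, and average. The other fibers contribute nothing to the conditional entropy.
\end{proof}

\section{The packing estimate}

We now prove Theorem \ref{packing}. For the slope $r_i$ we use the step length $\ell_i\coloneqq v(r_i)/4$, so that $\ell_{i+1}\ge2\ell_i$. We index the steps of all the slopes together by pairs $(i,s)$ with $s\in\ell_i\Z$. Writing $\ell=\ell_i$, we have $I_0=[s,s+\ell)$ and $I_1=[s-4\ell,s-3\ell)$. We enclose these intervals in the windows
$$J_0\coloneqq[s-2\ell,s+2\ell),\qquad J_1\coloneqq[s-6\ell,s-2\ell),\qquad J\coloneqq J_0\cup J_1.$$
In the first two steps of the proof, $z\in E$ is fixed.

\subsection{First step: counting busy windows}

Define
$$m(i,s)\coloneqq\max_{c\in\R}\ \min\Big(\mu_z\big(J\cap(-\infty,c]\big),\ \mu_z\big(J\cap[c+\ell_i,\infty)\big)\Big).$$
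This is large when $J$ contains two large portions of $\mu_z$ at distance at least $\ell_i$ from each other.

\begin{lemma}\label{gaps}
For each $\tau>0$, at most $128\,\iota(z)/\tau$ pairs $(i,s)$ satisfy $m(i,s)\ge\tau$.
\end{lemma}

\begin{proof}
Let $S$ be the set of levels $a$ such that $\mu_z((-\infty,a))<n\tau\le\mu_z((-\infty,a])$ for some positive integer $n$. Then $|S|\le\iota(z)/\tau$, and every interval of measure at least $\tau$ meets $S$. By a \emph{gap} we mean the interval between two consecutive points of $S$.

If $m(i,s)\ge\tau$, then $J$ contains two points of $S$ at distance at least $\ell_i$. So the gaps contained in $J$ have total length at least $\ell_i$. For a given $i$, a gap of length $g$ is contained in at most $8$ of the windows $J$, and in none unless $g<8\ell_i$. The number of pairs is therefore at most
$$\sum_{\text{gaps}}\ \sum_{i:\,\ell_i>g/8}\frac{8g}{\ell_i}\le128|S|,$$
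where we used $\ell_{i+1}\ge2\ell_i$.
\end{proof}

Call $(i,s)$ \emph{busy} if $m(i,s)\ge\log2$. There are $O(\iota(z))$ busy pairs. Since $m(i,s)\le2\log N$, integrating Lemma \ref{gaps} over $\log2\le\tau\le2\log N$ gives
\begin{equation}\label{busy}
\sum_{(i,s)\text{ busy}}\Big(m(i,s)+\log\frac2\eta\Big)\ll\iota(z)\Big(\log\log N+\log\frac1\eta\Big)
\end{equation}
for $0<\eta\le1/4$. At a double step we have $\log2\le\min(\alpha_0,\alpha_1)\le m(i,s)$. Hence \eqref{busy} bounds the total contribution in Proposition \ref{code} of all double steps and all busy contested steps.

\subsection{Second step: choosing the guess}

It remains to treat the contested steps which are not busy. A single turn of $z$ can give rise to such a step for a great many slopes, and we cannot afford a constant cost for each. We therefore choose a guess for which the costs telescope. Put $z^*\coloneqq z^{s-6\ell}$, in the notation of Lemma \ref{turns}(iii), and set
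$$\gamma_j\coloneqq\frac{\mu_{z^*}(J_j)}{\mu_{z^*}(J)},$$
with $\gamma_0=\gamma_1=0$ if the denominator vanishes. This is a legitimate guess, because $\sigma_s(z)$ determines the balls of level $s-6\ell$ around $z_0$ and $z_1$, and hence determines $z^*$.

\begin{lemma}\label{quiet}
With this guess,
$$\sum_{\substack{(i,s)\text{ contested}\\\text{and not busy}}}\log\frac1{\gamma_{j(z)}}\ll\iota(z)\log\log N.$$
\end{lemma}

\begin{proof}
For $a\in T(z)$ and $\rho>0$, put $\phi_a(\rho)\coloneqq\mu_{z^a}((a-\rho,a+\rho))$. This is non-decreasing in $\rho$. By Lemma \ref{turns}(iv) and \eqref{iota},
\begin{equation}\label{phi}
\exp(-\mu_z(\{a\}))\le\phi_a(\rho)\le2\log N.
\end{equation}

Consider a pair $(i,s)$ in the sum, and write $j=j(z)$ and $\ell=\ell_i$. There is a turn $b\in I_j$. Let $a\le b$ be the least element of $T(z)\cap J$. Then $b-a<\ell$, since otherwise the pair would be busy by Lemma \ref{turns}(i). It follows that
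\begin{equation}\label{near}
|a-(s-4j\ell)|<\ell,
\end{equation}
and so
$$(a-\ell,a+\ell)\subset J_j\subset J\subset(a-8\ell,a+8\ell).$$
Also $z$ has no turns in $[s-6\ell,a)$, so $z^*=z^a$ by Lemma \ref{turns}(iii). We conclude that
$$\log\frac1{\gamma_j}\le\log\frac{\phi_a(8\ell_i)}{\phi_a(\ell_i)}.$$

By \eqref{near}, a given pair $(i,a)$ arises from at most four values of $s$. Since $8\ell_i\le\ell_{i+3}$, the sum of the last expression over the indices $i$ in one residue class modulo $3$ telescopes. By \eqref{phi} it is at most $\log(2\log N)+\mu_z(\{a\})$. The sum in the lemma is thus at most
$$12\sum_{a\in T(z)}\big(\log(2\log N)+\mu_z(\{a\})\big),$$
and the claim follows from Lemma \ref{turns}(i).
\end{proof}

\subsection{Final step: choosing $\eta$}

Write $\Sigma\coloneqq\sum_{i=1}^k\Ent[Z|\pi_{r_i}(Z)]$. Let $K(z)$ be the number of indices $i$ for which $z$ shares its $\pi_{r_i}$-fiber with another point of $E$. Summing Proposition \ref{code} over $i$, and using \eqref{busy}, Lemma \ref{quiet} and \eqref{iota}, we obtain
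\begin{equation}\label{master}
\Sigma\le6\eta\,\E[K(Z)\iota(Z)]+O\Big(\Ent[Z]\Big(\log\log N+\log\frac1\eta\Big)\Big).
\end{equation}
As $K\le k$, the choice $\eta=1/(4k)$ gives \eqref{pack-2}.

Now let $Z$ be uniform on $E$. Then $\Ent[Z|\pi_{r_i}(Z)]$ is the mean logarithm of the size of the fiber through $Z$, so $\Sigma\ge(\log2)\,\E K(Z)$. If we take $\eta=1/(40\log N)$, then by \eqref{iota} the first term on the right of \eqref{master} is at most
$$\frac{12}{40\log2}\,\Sigma\le\frac12\Sigma.$$
Absorbing it into the left-hand side gives the second inequality in \eqref{pack-1}. The first inequality holds because $\Ent[Z]=\log|E|$ and $\Ent[\pi_{r_i}(Z)]\le\log|\pi_{r_i}(E)|$. This proves Theorem \ref{packing}.

\section{Proof of Theorem \ref{main}}

Let $k\ge2$, let $r_1,\dots,r_k$ be lacunary in some valued field $F$, and let $E\subset F^2$ satisfy $1\le|E|\le N$. By \eqref{pack-1}, one of the projections has size at least $|E|^{1-\delta}$, where $\delta=C'k^{-1}\log\log N$ for an absolute constant $C'$. If $\delta\le1/2$, then $1/(1-\delta)\le1+2\delta$. If $\delta>1/2$, we use the trivial exponent $2\le1+2\delta$. In both cases
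\begin{equation}\label{general}
|E|\le\Big(\max_{i\le k}|\pi_{r_i}(E)|\Big)^{1+2C'k^{-1}\log\log N}.
\end{equation}
Part (i) is the case of the $2$-adic valuation on $\Q$.

For part (ii) we keep track of the dependence on $k$ in the construction of \cite[Section 4]{tao}.

\begin{lemma}\label{grid}
For each $\theta>0$ there is $C_\theta$ with the following property. For any set $R$ of $k\ge1$ slopes there is $W\subset\Q$ with $2\le|W|\le\exp(\exp(C_\theta k))$ such that $|\pi_r(W\times W)|\le|W|^{1+\theta}$ for all $r\in R$.
\end{lemma}

\begin{proof}
Let $W_n$ consist of the values, at the finite slopes in $R$, of the integer polynomials of total degree at most $n$ whose coefficients have magnitude at most $2^n$. Then $|W_0|\ge2$, and $\pi_r(W_n\times W_n)\subset W_{n+1}$ for all $r\in R$. For a positive integer $A$, counting polynomials gives
$$\log|W_{Ak}|\le(Ak+2)\binom{Ak+k}{k}\le\big(e(A+1)(A+2)\big)^k.$$
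If $A$ is large in terms of $\theta$, this is less than $(1+\theta)^{Ak}\log2$ for every $k\ge1$. So some $n<Ak$ satisfies $\log|W_{n+1}|\le(1+\theta)\log|W_n|$, and we take $W=W_n$.
\end{proof}

The set $W\times W$ shows that $\SD_N(R)\ge2/(1+\theta)$ whenever $2\exp(C_\theta k)\le\log N$. This gives the second assertion of (ii).

For the first assertion we use products. Given finite sets $E_1,E_2\subset\Q^2$, all but finitely many $\lambda\in\Q$ satisfy $|E_1+\lambda E_2|=|E_1||E_2|$. We call such a set a \emph{product} of $E_1$ and $E_2$. Its image under any $\pi_r$ has size at most $|\pi_r(E_1)||\pi_r(E_2)|$.

Let $k_0$ be the largest integer with $2\exp(C_{1/2}k_0)\le\sqrt{\log N}$. As $N$ is large, $k_0\gg\log\log N$. Split $R$ into $m\coloneqq\lceil k/k_0\rceil\le\sqrt{\log N}$ groups of at most $k_0$ slopes each. For the $l$-th group, Lemma \ref{grid} provides a set $E_l$ with
$$4\le|E_l|\le\exp(\sqrt{\log N})\le N^{1/m}$$
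and $|\pi_r(E_l)|\le|E_l|^{3/4}$ for every $r$ in that group. After replacing $E_l$ by a product of copies of itself, we may also assume that $N^{1/(2m)}\le|E_l|\le N^{1/m}$. A product $E$ of $E_1,\dots,E_m$ then has $|E|\le N$, and
$$|\pi_r(E)|\le|E|\,N^{-1/(8m)}\le|E|^{1-1/(8m)}\quad\text{for all }r\in R.$$
Hence $\SD_N(R)\ge1+1/(8m)$. Since $m\le1+k/k_0$, this completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
For (i), the given slopes have an accumulation point $\rho$ in the compact space $\Q_2\cup\{\infty\}$. Put $\psi(r)=r-\rho$ if $\rho$ is finite, and $\psi(r)=1/r$ otherwise. A linear change of variables in $\Q_2^2$ turns each $\pi_r$ into a non-zero multiple of $\pi_{\psi(r)}$. The numbers $\psi(r)$ have arbitrarily large finite valuations, so we may select a lacunary sequence among them and apply \eqref{general} over $\Q_2$.

For (ii), regard the point set as a subset $A$ of $\mathbb{C}$, and extend the $2$-adic valuation to $\mathbb{C}$. A primitive $2^j$-th root of unity $\zeta_j$ has $v(\zeta_j-1)=2^{1-j}$, so the slopes $\zeta_k-1,\dots,\zeta_1-1$ are lacunary. Let $E$ be the set of pairs $(x,y)$ such that $x+(\zeta-1)y\in A$ whenever $\zeta^{2^k}=1$. Every regular $2^k$-gon in $A$ arises from such a pair, $|E|\le n^2$, and the $k$ projections of $E$ lie in $A$. Now apply \eqref{general} with $N=n^2$.

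For (iii), suppose that $r_1,\dots,r_k$ are algebraically independent slopes of the stated kind. Assign weight $2^i$ to $r_i$, and let the valuation of a non-zero polynomial in $r_1,\dots,r_k$ over the prime field be the least weight of one of its monomials. This extends to a valuation on $F$ for which the $r_i$ are lacunary. Then \eqref{pack-1} gives $k\eps\log N\ll\log N\log\log N$.
\end{proof}

\section{Slopes of polynomial height}

In this section we prove Theorem \ref{height}. We work over $\Q$ with the $2$-adic valuation, so that the measures $\mu_z$ are supported on $\Z$. Lacunary exponents are replaced by random ones, in the manner of Alon and Roichman \cite{ar}.

\begin{lemma}\label{expand}
Let $0<\theta<1$ and $M\ge2$, and put $L\coloneqq\lceil2M/\theta\rceil$. There are $w_1,\dots,w_k\in\{1,\dots,L\}$, not necessarily distinct, with $k\ll\theta^{-2}\log(M/\theta)$, such that
$$\frac1k\sum_{i=1}^k|S\cap(S+w_i)|\le\theta|S|$$
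for every $S\subset\Z$ with $|S|\le M$.
\end{lemma}

\begin{proof}
Write $e(t)$ for $e^{2\pi\sqrt{-1}\,t}$. Choose the $w_i$ independently and uniformly, and put
$$\Phi(\xi)\coloneqq\frac1k\sum_{i=1}^ke(w_i\xi)-\frac1L\sum_{w=1}^Le(w\xi).$$
This function has Lipschitz constant $O(L)$. Apply Hoeffding's inequality at $O(L/\theta)$ equally spaced points of $[0,1]$. For a suitable $k\ll\theta^{-2}\log(M/\theta)$, we find that $\sup_\xi|\Phi(\xi)|\le\theta/2$ with positive probability. For such a choice, Parseval's identity gives
\begin{align*}
\frac1k\sum_{i=1}^k|S\cap(S+w_i)|&\le\frac1L\sum_{w=1}^L|S\cap(S+w)|+\frac\theta2|S|\\
&\le\frac{|S|^2}L+\frac\theta2|S|\le\theta|S|.\qedhere
\end{align*}
\end{proof}

Let $Z$ be uniform on a set $E\subset\Q^2$ with $|E|\le N$. We apply Proposition \ref{code} to the slope $2^w$, with $\ell=1$ and a new guess. At a contested step, let $o_j$ be the option that turns only in coordinate $j$, and put
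$$\Pi_j\coloneqq p_0(o_j)p_1(o_j),\qquad\gamma_j\coloneqq\frac{\Pi_j}{\Pi_0+\Pi_1}.$$
Let $j=j(z)$. Then $\Pi_j=e^{-\alpha_0-\alpha_1}$. By Lemma \ref{options} we have $p_h(o_{1-j})\le1-e^{-\alpha_h}\le\alpha_h$ for $h=0,1$, so $\Pi_{1-j}\le\min(\alpha_0,\alpha_1)$. Hence
\begin{equation}\label{odds}
\log\frac1{\gamma_j}\le\frac{\Pi_{1-j}}{\Pi_j}\le e^{\alpha_0+\alpha_1}\min(\alpha_0,\alpha_1).
\end{equation}

Put $A\coloneqq\eta^{-1}\log(2/\eta)$ and $\delta\coloneqq\eta e^{-A}<\log2$. A step with $\min(\alpha_0,\alpha_1)\ge\delta$ contributes $O_\eta(\min(\alpha_0,\alpha_1))$ to $\Lambda(z)$, and this case includes all double steps. Now consider a contested step with $\min(\alpha_0,\alpha_1)<\delta$. If $\alpha_0+\alpha_1\ge A$, it contributes at most $\log\frac2\eta\le\eta(\alpha_0+\alpha_1)$. If $\alpha_0+\alpha_1<A$, then by \eqref{odds} and Lemma \ref{turns}(i) it contributes at most $\eta\le2\eta(\alpha_0+\alpha_1)$.

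Let $f_z(s)$ equal $\mu_z(\{s\})$ when this is at least $\delta$, and $0$ otherwise. We have shown that
\begin{equation}\label{overlap}
\Ent[Z|\pi_{2^w}(Z)]\le8\eta\,\E\,\iota(Z)+O_\eta\Big(\E\sum_{s\in\Z}\min(f_Z(s),f_Z(s-w))\Big).
\end{equation}

By \eqref{iota}, each $f_z$ is supported on at most $M\coloneqq2\delta^{-1}\log N$ integers. Take $w_1,\dots,w_k$ from Lemma \ref{expand}; they depend only on $N$, $\eta$ and $\theta$. Applying that lemma to the sets $\{s:f_z(s)>\tau\}$ and integrating over $\tau>0$, we find that
$$\frac1k\sum_{i=1}^k\sum_{s\in\Z}\min(f_z(s),f_z(s-w_i))\le\theta\,\iota(z).$$
Averaging \eqref{overlap} over the $w_i$ and using \eqref{iota}, we conclude that
$$\frac1k\sum_{i=1}^k\log\frac{|E|}{|\pi_{2^{w_i}}(E)|}\le\big(16\eta+O_\eta(\theta)\big)\log|E|.$$
Choose $\eta$, and then $\theta$, depending only on $\eps$, so that the coefficient on the right is at most $\eps/(1+\eps)$. Then one of the projections has size at least $|E|^{1/(1+\eps)}$. Since $k\ll_\eps\log\log N$ and $w_i\ll_\eps\log N$, the set $R=\{2,4,2^{w_1},\dots,2^{w_k}\}$ has the properties required in Theorem \ref{height}.

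\begin{thebibliography}{99}

\bibitem{ar} N. Alon and Y. Roichman, \emph{Random Cayley graphs and expanders}, Random Structures Algorithms \textbf{5} (1994), 271--284.

\bibitem{bourgain} J. Bourgain, \emph{On the dimension of Kakeya sets and related maximal inequalities}, Geom. Funct. Anal. \textbf{9} (1999), 256--282.

\bibitem{ee} G. Elekes and P. Erd\H{o}s, \emph{Similar configurations and pseudo grids}, in: Intuitive Geometry (Szeged, 1991), Colloq. Math. Soc. J\'anos Bolyai \textbf{63}, North-Holland, 1994, 85--104.

\bibitem{ep} A. J. Engler and A. Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem{farnamfar} A. Farnamfar, \emph{A new record for the Katz--Tao sum-difference exponent}, arXiv:2611.19594.

\bibitem{green} B. Green and I. Z. Ruzsa, \emph{On the arithmetic Kakeya conjecture of Katz and Tao}, Period. Math. Hungar. \textbf{78} (2019), 135--151.

\bibitem{hs} I. M. Hair and A. Sahai, \emph{List recovery for random low-rate linear codes}, arXiv:2605.30101.

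\bibitem{hochman} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. \textbf{175} (2012), 1001--1059.

\bibitem{kt1} N. H. Katz and T. Tao, \emph{Bounds on arithmetic projections, and applications to the Kakeya conjecture}, Math. Res. Lett. \textbf{6} (1999), 625--630.

\bibitem{kt2} N. H. Katz and T. Tao, \emph{New bounds for Kakeya problems}, J. Anal. Math. \textbf{87} (2002), 231--263.

\bibitem{li} E. Li, \emph{A proof of Tao's conjecture on sum-difference exponents and rational complexity}, arXiv:2612.38451.

\bibitem{mps} J. Matou\v{s}ek, A. P\v{r}\'iv\v{e}tiv\'y and P. \v{S}kovro\v{n}, \emph{How many points can be reconstructed from $k$ projections?}, SIAM J. Discrete Math. \textbf{22} (2008), 1605--1623.

\bibitem{shin} T. Shin, \emph{A Gaussian lower bound construction for the sum-difference constant}, arXiv:2612.36044.

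\bibitem{sleator} D. D. Sleator and R. E. Tarjan, \emph{A data structure for dynamic trees}, J. Comput. System Sci. \textbf{26} (1983), 362--391.

\bibitem{st} E. Szemer\'edi and W. T. Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica \textbf{3} (1983), 381--392.

\bibitem{tao} T. Tao, \emph{Sum-difference exponents for boundedly many slopes, and rational complexity}, arXiv:2511.15135.

\end{thebibliography}

\end{document}
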